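\documentclass[twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{How any steering of a qubit, repeated often enough, proves Bell's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jevtic and Rudolph derived Bell's theorem from steering a qubit between particular ensembles of pure states. We show that every form of qubit steering leads to Bell's theorem, however noisy. A family of qubit ensembles has no local hidden state model if and only if finitely many copies of it violate a bipartite Bell inequality. The steering party only repeats her original measurements, one copy at a time. The number of copies is polynomial in the inverse distance from the unsteerable set, and a linear dependence is sometimes necessary. The equivalence also holds in every finite dimension for ensembles of pure states, and for two ensembles of two mixed states each.
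\end{abstract}
\maketitle

Jevtic and Rudolph \cite{JR} found a short path from the steering experiments of Einstein and Schr\"odinger to Bell's theorem. It uses well chosen ensembles, and some such choice is needed, because steering can have a local hidden variable explanation \cite{WJD,hier}. Here we show that, for a qubit, no such explanation survives when the same steering experiment is run many times side by side.

\section{Hidden states and hidden variables}

Alice chooses a measurement $x\in\{1,\dots,m\}$ and obtains one of finitely many outcomes $a$. This leaves Bob's system, of dimension $d\ge2$, in the unnormalized state $\sigma_{a|x}$. Each $x$ defines an ensemble for his reduced state $\rho=\sum_a\sigma_{a|x}$, and the whole family $\sigma$ is called an \emph{assemblage}. It is \emph{unsteerable} \cite{WJD} if
\begin{equation}\label{lhs}
\sigma_{a|x}=\sum_{\lambda:\,\lambda(x)=a}p_\lambda\,\xi_\lambda ,
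\end{equation}
where $\lambda$ runs over functions from settings to outcomes, $p_\lambda$ is a probability distribution, and the $\xi_\lambda$ are density matrices. Otherwise it is \emph{steerable}.

Now run $n$ independent copies. Alice receives $\bx=(x_1,\dots,x_n)$, makes measurement $x_i$ on copy $i$, and reports $\ba=(a_1,\dots,a_n)$. Bob is left with $\bigotimes_i\sigma_{a_i|x_i}$, which he may measure as he likes. We call $\sigma^{\otimes n}$ \emph{Bell local} if, for every finite list of POVMs for Bob, the statistics are a mixture of deterministic local strategies. There are only two parties, so in such a strategy each $a_i$ may depend on the whole of $\bx$.

\begin{thm}\label{qubit}
A qubit assemblage $\sigma$ is steerable if and only if $\sigma^{\otimes n}$ is Bell nonlocal for some $n$.
\end{thm}

One direction is immediate: given \eqref{lhs}, the states $\bigotimes_i\xi_{\lambda_i}$ provide a local model for every $n$. The other follows from a result valid in all dimensions.

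Call \eqref{lhs} a \emph{ball model} if the $\xi_\lambda$ are Hermitian with $\tr\xi_\lambda=1$ and $\tr\xi_\lambda^2\le1$, but are not required to be positive. With $\|\cdot\|$ the Hilbert--Schmidt norm, put
\[
\delta=\min_\tau\frac1m\sum_{a,x}\|\sigma_{a|x}-\tau_{a|x}\| ,
\]
where $\tau$ ranges over the compact convex set of families that have a ball model.

\begin{thm}\label{main}
Suppose $\delta>0$, and set
\[
\eps=\frac{\delta}{16},\qquad k=\Big\lceil\frac2\eps\ln\frac{48\ln d}{\eps}\Big\rceil .
\]
Then $\sigma^{\otimes n}$ is Bell nonlocal for every $n\ge k^2+40k\eps^{-6}$. Bob needs only projective measurements, each acting on $k$ of his systems.
\end{thm}

For $d=2$ the ball is the Bloch ball. Hence $\delta>0$ exactly when $\sigma$ is steerable, and Theorem~\ref{qubit} follows with $n=O(\delta^{-7}\ln\delta^{-1})$ as $\delta\to0$. This bound does not depend on the numbers of settings and outcomes.

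In any dimension, pure states are extreme points of the ball. If all the steered states are pure, each $\xi_\lambda$ with $p_\lambda>0$ must therefore equal the normalized $\sigma_{\lambda(x)|x}$ for every $x$, and all the ensembles coincide. Einstein's premise, that Alice can produce two different ensembles of pure states, thus always gives $\delta>0$.

We first show why repetition cannot be avoided.

\section{Steering between 2 ensembles can stay local for many copies}\label{local}

Let $X,Y,Z$ be the Pauli matrices, $P_1=X$ and $P_2=Y$. For $a=\pm1$ and $0\le\eta\le1$ consider
\[
\sigma^\eta_{a|x}=\frac14\Big(I+\frac{Z+a\eta P_x}{\sqrt2}\Big).
\]
At $\eta=1$ these states are pure. Equation \eqref{lhs} holds with $\lambda=(\lambda_1,\lambda_2)$ uniform in $\{\pm1\}^2$ and
\[
\xi_\lambda=\frac12\Big(I+\frac{Z+\eta\lambda_1X+\eta\lambda_2Y}{\sqrt2}\Big),
\]
which is positive for $\eta\le\eta_0=1/\sqrt2$.

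For $\eta=\eta_0+t$ with $t>0$, take $F_{a|x}=aP_x+Z/\sqrt2$, of norm $\sqrt3$. The quantity $\frac12\sum_{a,x}\tr(F_{a|x}\tau_{a|x})$ is at most $1$ for unsteerable $\tau$, and equals $1+t/\sqrt2$ for $\tau=\sigma^\eta$. Hence $\delta\ge t/\sqrt6$.

Nevertheless one copy is Bell local for every $\eta$. Given a POVM $\{M_b\}$, let Alice output $\lambda_x$ and let Bob output $b$ with probability
\[
\tr(M_b\xi_\lambda)+\lambda_1\lambda_2h_b .
\]
The added term does not affect the observed statistics. Put $u_b=\tr(M_b\rho)$ and $\alpha_b^\pm=\eta\tr[M_b(X\pm Y)]/\sqrt8$. Bob's rule is a probability distribution provided
\[
|\alpha_b^+|-u_b\le h_b\le u_b-|\alpha_b^-|,\qquad\sum_bh_b=0 .
\]
The intervals are nonempty, because $\sigma^\eta_{a|x}\ge0$ gives $|\alpha_b^+\pm\alpha_b^-|\le2u_b$. Since $\sum_b|\alpha_b^\pm|\le\eta\le1$, their left ends sum to at most zero and their right ends to at least zero. Suitable $h_b$ therefore exist.

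For $n$ copies, fix Bob's POVMs and a Bell expression that is nonnegative on local statistics. Its value on $\bigotimes_i\sigma^{\eta_0+t_i}$ has the form
\[
f(t_1,\dots,t_n)=\sum_{S\subseteq\{1,\dots,n\}}f_S\prod_{i\in S}t_i .
\]
If at most one $t_i$ is positive then $f\ge0$. Indeed, the hidden states of the other copies reduce Bob's measurement to a POVM on the remaining copy.

Let $c=1-\eta_0$. At a point of $\{0,-c\}^n$ with $t_i=0$, the value of $f$ is the mean of its nonnegative values at $t_i=\pm c$. Changing $t_i$ to $-c$ thus at most doubles $f$. So $0\le f\le2^jf_\emptyset$ when $j$ coordinates equal $-c$ and the rest vanish. Inclusion--exclusion gives $|f_S|\le(3/c)^{|S|}f_\emptyset$, whence
\[
f(t,\dots,t)\ge f_\emptyset\,[2-(1+3t/c)^n].
\]
This is nonnegative when $nt\le1/15$. These steerable assemblages therefore remain Bell local for all $n\le1/(37\delta)$.

\section{Repeated steering between arbitrary ensembles rules out local realism}\label{proof}

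We now prove Theorem~\ref{main}. The first step is a consistency condition on Alice's answers for a single copy.

By convex duality there are Hermitian $F_{a|x}$ with $\|F_{a|x}\|\le1$ and
\[
\frac1m\sum_{a,x}\tr(F_{a|x}\sigma_{a|x})=\beta+\delta ,
\]
where $\beta\in[-1,1]$ is the maximum of the same expression over ball models. Write $F_\lambda=\frac1m\sum_xF_{\lambda(x)|x}$, and likewise for other families. Let $F^\circ$ denote the traceless part of $F$. The ball has centre $I/d$ and radius $r=\sqrt{1-1/d}$, so
\[
\tr F_\lambda/d+r\|F_\lambda^\circ\|\le\beta\quad\text{for all }\lambda .
\]
Define
\[
w_{a|x}=\frac12\Big(\beta-\frac{\tr F_{a|x}}d\Big),\quad
G_{a|x}=\frac{r^2}2F^\circ_{a|x}+\frac{w_{a|x}}dI .
\]
Then $|w_{a|x}|\le1$ and $\|G_{a|x}\|\le1$. Moreover $w_\lambda\ge0$ and $\|G_\lambda\|^2\le r^2w_\lambda^2+w_\lambda^2/d=w_\lambda^2$. That is,
\begin{equation}\label{cone}
\|G_\lambda\|\le w_\lambda\quad\text{for all }\lambda .
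\end{equation}
The corresponding quantum averages are
\[
Q=\frac1m\sum_{a,x}\tr(G_{a|x}\sigma_{a|x}),\quad
W=\frac1m\sum_{a,x}w_{a|x}\tr\sigma_{a|x}.
\]
Substitution gives $Q-W=r^2\delta/2$. Also $W$ is a convex combination of the $w_\lambda$. Hence
\begin{equation}\label{gap}
0\le W,\qquad W+4\eps\le Q\le1 .
\end{equation}

We will need \eqref{cone} when the setting is slightly biased. Let $(a,x)$ be any random pair, and let $e$ be the $\ell_1$ distance of the law of $x$ from uniform. Making $x$ uniform, while keeping the law of $a$ given $x$, produces a mixture of functions $\lambda$. So there are $\tilde G,\tilde w$ with
\begin{equation}\label{bias}
\begin{gathered}
\|\tilde G\|\le\tilde w\le1,\\
\|\E G_{a|x}-\tilde G\|\le e,\qquad|\E w_{a|x}-\tilde w|\le e .
\end{gathered}
\end{equation}

The second step is to choose Bob's measurement. He measures $k$ systems, of total dimension $D=d^k$, in a Haar random basis $U=\{\psi_b\}$. For Hermitian $H$ we use the standard estimator \cite{HKP}
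\[
T_H(\psi)=(D+1)\langle\psi|H|\psi\rangle-\tr H .
\]
For Haar random $\psi$ and any state $\tau$,
\[
\E\,\langle\psi|\tau|\psi\rangle\langle\psi|H|\psi\rangle=\frac{\tr H+\tr(H\tau)}{D(D+1)} .
\]
So if Bob really measures $\tau$, the mean of $T_H(\psi_b)$ is $\tr(H\tau)$.

A hidden variable may instead select the most favourable $b$, but it gains little. Take $\|H\|\le1$ and note that $T_H(\psi)=(D+1)\langle\psi|H^\circ|\psi\rangle+\tr H/D$. Let $g$ be a standard complex Gaussian vector. Its direction is Haar random and independent of $|g|^2$, which has mean $D$. With $s=(D+1)/(3D)\le1/2$ and $h_j$ the eigenvalues of $H^\circ$, Jensen's inequality gives
\[
\E e^{sD\langle\psi|H^\circ|\psi\rangle}\le\E e^{s\langle g|H^\circ|g\rangle}
=\prod_j\frac1{1-sh_j}\le e^{1/4}.
\]
The last step uses $-\ln(1-z)\le z+z^2$ for $|z|\le1/2$. Since $|\tr H|/D\le1/\sqrt2$, we obtain
\begin{equation}\label{tail}
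\E\,e^{T_H(\psi)/3}\le2\qquad(\|H\|\le1).
\end{equation}
Summing over the basis and applying Jensen's inequality again, we find for every $H$ that
\begin{equation}\label{max}
\E_U\max_bT_H(\psi_b)\le3\ln(2D)\,\|H\| .
\end{equation}

Abbreviate $G_i=G_{a_i|x_i}$ and $w_i=w_{a_i|x_i}$. Suppose we use exactly $k$ copies with uniform settings, and award the score $T_{G_1\otimes\cdots\otimes G_k}(\psi_b)$. Its quantum mean is $Q^k$. If a local strategy answers $a_i=\lambda_i(x_i)$, then by \eqref{cone} and \eqref{max} its mean score is at most $3\ln(2D)\prod_iw_{\lambda_i}$. If the $w_{\lambda_i}$ also average to $W$, this is $O(kW^k)$, which falls below $Q^k$ for large $k$.

\subsection{The problem of \emph{cross-talk}}

The last paragraph assumed more than locality. All of Alice's copies are in one laboratory, so $a_i$ may depend on every setting. Nor have we forced the weights to average to $W$. We remove the first assumption by hiding the $k$ tested copies among $n$, and the second by checking the weights.

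The full Bell test is as follows. Alice's input $\bx$ has the uniform distribution $\mu$. Bob's input is a Haar random basis $U$, together with a uniformly random list $y=(i_1,\dots,i_k)$ of distinct positions. He measures those systems in that basis. Write $G_y=G_{i_1}\otimes\cdots\otimes G_{i_k}$, and similarly for other families. The score is
\begin{equation}\label{score}
\mathcal S=\begin{cases}T_{G_y}(\psi_b)&\text{if }\frac1n\sum_{i=1}^nw_i\le W+\eps,\\0&\text{otherwise.}\end{cases}
\end{equation}
No run is discarded.

In the quantum experiment the $w_i$ are independent, lie in $[-1,1]$, and have mean $W$. By Hoeffding's inequality the check fails with probability at most $e^{-n\eps^2/2}\le\eps^k$. Given $\ba,\bx,y$, the mean of $T_{G_y}(\psi_b)$ lies in $[-1,1]$. Using \eqref{gap},
\begin{equation}\label{quantum}
\E_{\rm quantum}\,\mathcal S\ge Q^k-\eps^k\ge\tfrac34Q^k .
\end{equation}

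To bound an arbitrary local strategy we split $\mu$ into pieces on which the cross-talk is weak. The following lemma is an elementary Euclidean variant of decompositions due to Austin and Eldan \cite{Austin,Eldan}. We write $\KL$ for relative entropy.

\begin{lem}\label{split}
Let $\Omega$ be a set of strings $\bx$, let $\Phi$ map strings into the unit ball of a Euclidean space, and let $\gamma>0$ and $0<\theta<1$. The restriction of $\mu$ to $\Omega$ equals $\sum_\ell p_\ell\nu_\ell+\mu'$, where $p_\ell\ge0$, the remainder $\mu'\ge0$ has mass less than $\theta$, and each $\nu=\nu_\ell$ is a probability distribution on $\Omega$ with
\begin{align}
\KL(\nu\|\mu)&\le1/\gamma+\ln(1/\theta),\label{kl}\\
\E_\nu e^{\langle u,\Phi-\E_\nu\Phi\rangle}&\le e^{\gamma\|u\|^2/4}\quad\text{for all }u .\label{subg}
\end{align}
\end{lem}

\begin{proof}
Begin with the whole restriction as the remainder. Let $B$ be the support of the current remainder, and stop if $\mu(B)<\theta$. Otherwise consider
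\[
J(z)=\sum_{\bx\in B}\mu(\bx)\exp\frac{2\langle z,\Phi(\bx)\rangle-\|z\|^2}\gamma .
\]
This tends to zero at infinity, so it has a global maximizer $z$. Let $\nu(\bx)$ be the summand divided by $J(z)$. For every $h$,
\[
\E_\nu\exp\frac{2\langle h,\Phi-z\rangle-\|h\|^2}\gamma=\frac{J(z+h)}{J(z)}\le1 .
\]
Differentiating at $h=0$ gives $\E_\nu\Phi=z$, and taking $h=\gamma u/2$ gives \eqref{subg}. Also $\KL(\nu\|\mu)=\|z\|^2/\gamma-\ln J(z)$ and $J(z)\ge J(0)\ge\theta$, which gives \eqref{kl}.

Subtract from the remainder the largest multiple of $\nu$ that leaves it nonnegative. Its support shrinks, so the procedure terminates.
\end{proof}

On each piece, randomly chosen positions behave almost independently.

\begin{lem}\label{factor}
Let $V_1(\bx),\dots,V_n(\bx)$ be Euclidean vectors of norm at most one, and let $\nu$ satisfy \eqref{subg} for $\Phi=(V_1,\dots,V_n)/\sqrt n$. Put $\bar V_i=\E_\nu V_i$, $v=\frac1n\sum_i\|\bar V_i\|$ and $\kappa=(4\gamma k)^{1/4}$. If $n\ge k^2$, then
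\begin{align}
\E_y\|\E_\nu V_y\|&\le2(v+\kappa)^k,\label{mult}\\
\E_y\|\E_\nu V_y-\bar V_y\|&\le2[(v+\kappa)^k-v^k].\label{add}
\end{align}
\end{lem}

\begin{proof}
Put $\Delta_i=V_i-\bar V_i$. Draw $\bx,\bx'$ independently from $\nu$ and let
\[
R=\frac1n\sum_i\langle\Delta_i(\bx),\Delta_i(\bx')\rangle .
\]
Since $\|\Phi(\bx')-\E_\nu\Phi\|\le2$, inequality \eqref{subg} gives $\E e^{sR}\le e^{\gamma s^2}$ for all real $s$. Now use $|R|^j\le(j/(es))^j(e^{sR}+e^{-sR})$ with $s=\sqrt{j/(2\gamma)}$. For $1\le j\le k$ this yields
\[
\E|R|^j\le2(2\gamma j/e)^{j/2}\le\kappa^{2j}.
\]

For the moment let the positions be independent and uniform, with repeats allowed. Then
\[
\E_{i_1,\dots,i_j}\big\|\E_\nu[\Delta_{i_1}\otimes\cdots\otimes\Delta_{i_j}]\big\|^2=\E R^j\le\kappa^{2j}.
\]
Expand $\E_\nu V_y$ using $V_i=\bar V_i+\Delta_i$. By Cauchy--Schwarz, each of the $\binom kj$ terms with $j$ factors $\Delta$ has mean norm at most $v^{k-j}\kappa^j$. Sum over $j\ge0$ for \eqref{mult}, and over $j\ge1$ for \eqref{add}.

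Finally, the positions are distinct with probability at least $1-k^2/(2n)\ge1/2$. Conditioning on this event at most doubles the means.
\end{proof}

Fix any deterministic strategy $\ba(\bx)$ for Alice, and let $\Omega$ be the set of inputs on which it passes the check in \eqref{score}. Bob's answer does not depend on $\bx$, and $T_H$ is linear in $H$. So \eqref{max} gives, whatever his strategy,
\begin{equation}\label{reduce}
\E\,\mathcal S\le3\ln(2D)\;\E_y\Big\|\sum_{\bx\in\Omega}\mu(\bx)G_y(\bx)\Big\| .
\end{equation}
Apply the lemmas with $V_i=G_i$, $\gamma=\eps^4/(4k)$ and $\theta=\eps^k$. Then $\kappa=\eps$, and each piece has $\KL(\nu\|\mu)\le5k\eps^{-4}$.

Let $e_i$ be the $\ell_1$ distance from uniform of the law of $x_i$ under $\nu$. As $\mu$ is a product distribution, the relative entropies of the marginals sum to at most $\KL(\nu\|\mu)$. Pinsker's inequality and $n\ge40k\eps^{-6}$ now give
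\begin{equation}\label{pinsker}
\frac1n\sum_ie_i\le\sqrt{\frac{2\KL(\nu\|\mu)}n}\le\frac\eps2 .
\end{equation}
Because $\nu$ is supported on $\Omega$, it follows from \eqref{bias} that
\[
v\le\frac1n\sum_i(\E_\nu w_i+2e_i)\le W+2\eps .
\]
Insert \eqref{mult} into \eqref{reduce}, and note that $\eps\le W+3\eps\le Q-\eps\le Qe^{-\eps}$. We get
\begin{align}
\E_{\rm local}\,\mathcal S&\le3\ln(2D)\,[2(W+3\eps)^k+\eps^k]\nonumber\\
&\le18k(\ln d)\,e^{-\eps k}Q^k .\label{bell}
\end{align}

This is our Bell inequality. The choice of $k$ ensures $e^{\eps k/2}\ge48(\ln d)/\eps$, and always $e^{\eps k/2}>\eps k/2$. Multiplying, $e^{\eps k}>24k\ln d$. So the bound \eqref{bell} is strictly smaller than $\frac34Q^k$, and \eqref{quantum} violates it.

It remains to give Bob a finite list of settings. The comparison involves the Haar averages of finitely many continuous functions of $U$: the quantum score, and the best local score for each strategy $\ba(\bx)$. By Carath\'eodory's theorem some finitely supported distribution of bases has the same averages. This proves Theorems~\ref{main} and~\ref{qubit}.

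\section{Steering between 2 ensembles of 2 states, in any dimension}

For $d>2$ the ball is larger than the set of states. Bob can narrow the difference by filtering, and he need not tell Alice whether the filter succeeded.

\begin{thm}\label{filter}
Let $K:\mathbb C^d\to\mathbb C^{d'}$ satisfy $K^\dagger K\le I$ and $p=\tr(K\rho K^\dagger)>0$. If $\sigma'=K\sigma K^\dagger/p$ has no ball model, then $\sigma^{\otimes n}$ is Bell nonlocal for all large $n$.
\end{thm}

\begin{proof}
Take $G,w,Q,W$ for $\sigma'$, and put $D=(d')^k$ and $L=3\ln[24D/(pQ)^k]$. Since $L$ grows linearly in $k$, we can fix $k$ with $LW^k\le Q^k/2$.

The inputs are as before. Bob first applies the filter to each system listed in $y$. If any filter fails he reports failure, and the score is zero. Otherwise he measures in the basis $U$, and the score is $T_{G_y}(\psi_b)-Lw_y$. The quantum mean is
\[
p^k(Q^k-LW^k)\ge(pQ)^k/2 .
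\]

Fix $\ba(\bx)$, and put $H_y=\E_\mu G_y$ and $h_y=\E_\mu w_y$. A local strategy scores at most the mean of $(\max_bT_{H_y}(\psi_b)-Lh_y)_+$. By \eqref{tail}, $\|H_y\|\le1$ and the inequality $z_+\le3e^{z/3}$,
\[
\E_U\big(\max_bT_{H_y}(\psi_b)-L\|H_y\|\big)_+\le6De^{-L/3}=\frac{(pQ)^k}4 .
\]
The local score is thus at most $(pQ)^k/4+L\,\E_yN(H_y,h_y)$, where $N(H,h)=(\|H\|-h)_+$. It suffices to show that the second term tends to zero as $n\to\infty$, uniformly in Alice's strategy.

Apply the lemmas to the set of all strings, with $V_i=(G_i,w_i)/\sqrt2$ and $\gamma=\theta=n^{-1/2}$. The function $N$ is subadditive and positively homogeneous, and the remainder contributes at most $2\theta$. So we may treat each piece $\nu$ separately.

Up to the factor $2^{-k/2}$, both $G_y$ and $w_y$ are components of $V_y$. By \eqref{add} we may replace their $\nu$-averages by the products of the single-position averages, with mean error $o(1)$. By \eqref{bias} we may replace these products in turn by $\tilde G_y$ and $\tilde w_y$, with error at most $\sum_{i\in y}e_i$ each. This error has mean $o(1)$, by the first inequality in \eqref{pinsker} and $\KL(\nu\|\mu)=o(n)$. Finally $N(\tilde G_y,\tilde w_y)=0$. All the error bounds depend only on $n$ and $k$.
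\end{proof}

Now let $\sigma$ be steerable, with two settings and two outcomes and with $d$ arbitrary. On the support of $\rho$, the POVMs $A_{a|x}=\rho^{-1/2}\sigma_{a|x}\rho^{-1/2}$ are not jointly measurable, since a joint measurement would give \eqref{lhs}. Neither are their transposes.

Wolf, Perez-Garcia and Fernandez \cite{WPF} proved that any two binary POVMs which are not jointly measurable violate the CHSH inequality, for some shared state and some measurements of the other party. By Jordan's lemma and convexity, the other party may be taken to hold a qubit, and the state to be pure. Write it as $\sum_j|j\rangle\otimes C|j\rangle$. Measuring $A_{a|x}^T$ then produces the qubit assemblage $CA_{a|x}C^\dagger$, which violates CHSH and so is steerable. This is $\sigma'$ for $K\propto C\rho^{-1/2}$.

By Theorem~\ref{filter}, \emph{the equivalence in Theorem~\ref{qubit} holds in every finite dimension for two ensembles of two states.}

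\section{Steering with noisy states and noisy measurements}

For two-qubit Werner states, Ref.~\cite{JR} reports violations down to visibility $4/5$ with three ensembles and $1/\sqrt2$ with four. No projective test on one copy can succeed below $0.6875$ \cite{Des}. These states are steerable, with finitely many projective measurements, at every visibility above $1/2$ \cite{WJD}. At $1/2$ and below they are unsteerable for all POVMs \cite{half}. So if Alice measures her copies separately and Bob is unrestricted, Theorem~\ref{qubit} puts the threshold for Bell's theorem at exactly $1/2$.

Next let $\{A_{a|x}\}$ be qubit POVMs that are not jointly measurable. On a maximally entangled pair they produce the steerable assemblage $A_{a|x}^T/2$ \cite{JM}. Hence \emph{every incompatible set of qubit measurements violates a bipartite Bell inequality when used in parallel}. For a single use this is false \cite{noBell}. For example, the three noisy Pauli measurements are Bell local on every shared state up to visibility $1/\sqrt2$ \cite{onesided}. In parallel they become nonlocal as soon as they are incompatible, that is, above $1/\sqrt3$.

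Pl\'avala, G\"uhne and Quintino \cite{PGQ} proved that such a set violates a $k$-partite Bell inequality for some $k$, when all $k$ parties use it. They asked for a bound on $k$. Our estimates give $k=O(\delta^{-1}\ln\delta^{-1})$ as $\delta\to0$, where $\delta$ refers to $A_{a|x}^T/2$.

To see this, let $L(U)$ be the maximum of $T_{H_1\otimes\cdots\otimes H_k}(\psi_b)$ over $b$ and over Hermitian $H_i$ of norm at most one. This four-dimensional unit ball has a $1/(2k)$-net with at most $(1+4k)^4$ points. By multilinearity, restricting each $H_i$ to the net at worst halves the maximum. So \eqref{tail} gives
\[
\E_UL(U)\le6\ln\big[2^{k+1}(1+4k)^{4k}\big].
\]
For each $U$ and $b$, condition \eqref{cone} shows that
\[
\E_{\ba,\bx}\big[T_{G_1\otimes\cdots\otimes G_k}(\psi_b)-L(U)w_1\cdots w_k\big]\le0
\]
is a $k$-partite Bell inequality. Evaluate it on the state in which Bob's outcome $b$ leaves the $k$ distant qubits, and average over $b$ and $U$. The result is $Q^k-W^k\E_UL(U)$. By \eqref{gap} this is positive for some $k$ of the stated order, so one of these states violates its inequality.

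The bound is optimal up to the logarithm. Noisy $X$ and $Y$ measurements of visibility $\eta_0+t$ have $\delta\ge t/\sqrt2$, as the choice $F_{a|x}=aP_x^T$ shows. They are jointly measurable for $-c\le t\le0$, and multipartite statistics are local whenever all but one party use jointly measurable POVMs. The polynomial argument of Section~\ref{local} then excludes a violation for $k\le1/(15t)$.

\section{Outlook}

We have not proved the equivalence for all assemblages in dimension three or more. By Theorem~\ref{filter}, a counterexample must have a ball model after every filter on every tensor power. The corresponding multipartite problem is tied to the existence of bound entanglement with non-positive partial transpose \cite{PGQ}.

For a qubit, the worst-case number of copies lies between $\Omega(\delta^{-1})$ and $O(\delta^{-7}\ln\delta^{-1})$. Almost all of this gap comes from the copies that Bob does not measure, whose role is to suppress cross-talk and allow the weights to be checked. It would be interesting to know how many of them are needed.

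\section{Conclusions}

Several earlier results are close to ours. Many-copy activation of Bell nonlocality was discovered by Palazuelos \cite{Pal}. It was extended in \cite{CABV}, which covers all entangled two-qubit Werner states, and recently to all distillable states \cite{dist}. Pure entangled states become fully nonlocal on many copies \cite{Renner}. These are theorems about states, in which both parties are free to choose new joint measurements. Here Alice's measurements are given in advance, may be arbitrarily noisy, and act on single copies.

The nearest result for fixed measurements is Ref.~\cite{PGQ}, which builds on work of Aubrun and M\"uller-Hermes \cite{AMH}. There the copies go to mutually separated parties, so cross-talk is excluded by assumption, and no bound on their number is given.

Our tools also have precedents. Random measurements were used to obtain large Bell violations in \cite{JP}, and the net argument follows \cite{GFE}. Hiding the tested questions among many others goes back to Feige and Kilian \cite{FK}, and is related to the de Finetti theorems of \cite{BH}. Zhang and Chen \cite{ZC} use products with one nonclassical factor to show that weakly entangled states can remain unsteerable for any prescribed number of copies. Section~\ref{local} is a quantitative analogue for Bell locality.

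For a qubit, then, the route from steering to Bell's theorem does not depend on a special choice of ensembles. Local realism can explain arbitrarily many parallel runs of a steering experiment exactly when local hidden states already explain one.

\end{document}
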